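\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\def\p{\mathsf{P}}
\def\E{\mathsf{E}}

\begin{document}

\title{A short proof that the spectrum of FO logic with quantifier depth 4 is finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
Yarovikov and Zhukovskii proved that $G(n,n^{-\alpha})$ violates the 0-1 law for FO sentences of quantifier depth 4 for only finitely many $\alpha$. Their main step is that $3/5$ is not a limit point of these exponents. We give a short proof of this fact, which treats all points of $(1/2,1)$ at once. One more short argument handles the point $1/2$.
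\end{abstract}

\section{Introduction}
\label{intro}

Let $G(n,p)$ be the random graph on $[n]=\{1,\ldots,n\}$ whose edges are present independently with probability $p$. We consider first order (FO) sentences about graphs, built from adjacency and equality. The \emph{quantifier depth} of a formula is the length of its longest chain of nested quantifiers. An event holds \emph{a.a.s.} if its probability tends to 1 as $n\to\infty$.

For $p=1/2$, the probability of every FO sentence tends to 0 or to 1. This 0-1 law is due to Glebskii, Kogan, Liogon'kii and Talanov~\cite{glebskii} and to Fagin~\cite{fagin}. Shelah and Spencer~\cite{shelahspencer} showed that, for $p=n^{-\alpha}$ with $\alpha\in(0,1]$, the law holds exactly when $\alpha$ is irrational. Once the quantifier depth is bounded, many rational exponents obey the law as well.

\begin{defin}
The \emph{spectrum} of a sentence $\psi$ consists of those $\alpha>0$ for which $\p(G(n,n^{-\alpha})\models\psi)$ tends neither to 0 nor to 1. The \emph{$k$-spectrum} is the union of the spectra of all sentences of quantifier depth at most $k$.
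\end{defin}

Spencer~\cite{spencer_inf} found a sentence of depth 14 with an infinite spectrum, and Zhukovskii~\cite{smallk} found one of depth 5. For depth 4, the following theorem confines the question to the interval $[1/2,1]$.

\begin{theorem}[M. E. Zhukovskii, 2012, \cite{zhukovskii}; L. B. Ostrovskii, M. E. Zhukovskii, 2017, \cite{ostrovskii,ostrovskii2}]
\label{outside}
The $4$-spectrum has no points in $(0,1/2)$ and finitely many points in $(1,\infty)$.
\end{theorem}

The remaining interval was settled in three papers. Matushkin and Zhukovskii~\cite{matushkin} excluded all limit points other than $1/2$ and $3/5$, and Yarovikov~\cite{yarovikov} excluded $1/2$. The last step was the following.

\begin{theorem}[Y. N. Yarovikov, M. E. Zhukovskii, 2021, \cite{yz}]
\label{three_fifths}
The $4$-spectrum does not accumulate at $3/5$.
\end{theorem}

The proof in~\cite{yz} constructs a family of exceptional rooted graphs with up to 176 vertices, determines how they can intersect, and records two levels of their extensions. It then describes a strategy in the Ehrenfeucht game case by case. We give a proof that needs no such family and in which $3/5$ plays no special role. Our main theorem is stated below; any choice of $\gamma\in(1/2,3/5)$ gives Theorem~\ref{three_fifths}.

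\begin{theorem}
\label{main_theorem}
For every $\gamma\in(1/2,1)$, the $4$-spectrum has finitely many points in $[\gamma,1)$.
\end{theorem}

The same framework gives a short proof of Yarovikov's theorem.

\begin{theorem}
\label{half}
There is $\gamma>1/2$ such that the $4$-spectrum has finitely many points in $(1/2,\gamma)$.
\end{theorem}

Theorems~\ref{outside}, \ref{main_theorem} and~\ref{half}, together with the example from~\cite{smallk}, give the full result. No statement from~\cite{matushkin,yarovikov,yz} is used.

\begin{corollary}
The $4$-spectrum is finite. Hence the $k$-spectrum is infinite if and only if $k\geq5$.
\end{corollary}

Two observations make the proof short. The first is that we compare graphs with \emph{different} exponents. We show that, within each of finitely many intervals, a type of vertex that can occur at $\alpha$ must occur at every smaller exponent. Each type then accounts for at most one point of the spectrum in each interval. In particular, we need no bound on the size of the neighbourhood of Spoiler's first vertex. The second observation is that, in the second round, Duplicator does not have to guard against all third moves. It suffices to copy one third move of each type, and this takes a bounded number of vertices.

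The tools are standard. Safe extensions, closures and the strategy of copying closures go back to Shelah and Spencer~\cite{shelahspencer,strangelogic}. The infinite graphs that we use are a variant of the semigeneric models of Baldwin and Shelah~\cite{baldwinshelah}. Two further ingredients appear in~\cite{yz}. One is closing a set under vertices with two neighbours in it, called there the $(K^*,T^*)$-neighbourhood. The other is answering the first move inside a generic copy of a sparse graph. The ``profiles'' of~\cite{yz} also keep one representative of each kind of extension, for an explicit list of extensions.

Section~\ref{known} collects the background, and Section~\ref{constructions} introduces the graphs on which the game is played. Section~\ref{lemmas} contains three lemmas, from which Theorem~\ref{main_theorem} is deduced in Section~\ref{proof}. Theorem~\ref{half} is proved in Section~\ref{sc:half}.

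\section{Known definitions and statements}
\label{known}

Graphs may be infinite, but the vertex sets that we name are finite. A set of vertices is identified with the subgraph it induces.

\subsection{Ehrenfeucht game}

The \emph{$k$-type} of a tuple $\bar a$ of vertices of a graph $\Gamma$ is the set of formulas of quantifier depth at most $k$ that $\bar a$ satisfies. We write $\bar a\equiv_k\bar a'$ if $\bar a$ in $\Gamma$ and $\bar a'$ in $\Gamma'$ have the same $k$-type. Thus $\bar a\equiv_0\bar a'$ means that the two tuples have the same equalities and adjacencies. We use the following facts (see~\cite[Chapter 3]{libkin}).

\begin{theorem}[Ehrenfeucht, Fra\"{\i}ss\'e]
\label{ehrenfeucht}
For all $k$ and $m$, there are finitely many $k$-types of $m$-tuples, and each is defined by one formula of depth at most $k$. Moreover, $\bar a\equiv_{k+1}\bar a'$ if and only if for every $b\in\Gamma$ there is $b'\in\Gamma'$ with $(\bar a,b)\equiv_k(\bar a',b')$, and vice versa.
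\end{theorem}

In the language of the game, Spoiler picks one of $b,b'$ and Duplicator answers with the other. For a 3-type $\tau$ of a single vertex, let $\psi_\tau$ be the sentence ``some vertex has type $\tau$''. Every sentence of depth at most 4 is equivalent to a Boolean combination of the sentences $\psi_\tau$. Hence every point of the 4-spectrum lies in the spectrum of some $\psi_\tau$.

\subsection{Subgraphs and extensions}

Let $\alpha\in(0,1)$, and let $e(A)$ denote the number of edges inside $A$. For $A\subseteq B$ put
$$
f_\alpha(A)=|A|-\alpha e(A),\qquad f_\alpha(B,A)=f_\alpha(B)-f_\alpha(A).
$$

\begin{defin}
A finite graph $B$ is \emph{$\alpha$-safe over} $A\subseteq B$ if $f_\alpha(S,A)>0$ whenever $A\subsetneq S\subseteq B$. For an integer $t\geq0$, a set $A$ in a graph $\Gamma$ is \emph{$(\alpha,t)$-closed} if $f_\alpha(S,A)\geq0$ whenever $A\subseteq S\subseteq\Gamma$ and $|S\setminus A|\leq t$.
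\end{defin}

The only substantial fact about random graphs that we need is the generic extension theorem of Shelah and Spencer (see~\cite{shelahspencer} and~\cite[Chapter 10]{alonspencer}), in the form below. It is usually stated for irrational $\alpha$, so we include the standard proof, which works for all $\alpha$.

\begin{theorem}
\label{generic}
Let $B$ be $\alpha$-safe over $A$, and let $t\geq0$. A.a.s.\ every isomorphism from $A$ onto an $(\alpha,t)$-closed set in $G(n,n^{-\alpha})$ extends to an isomorphism from $B$ onto an $(\alpha,t)$-closed set.
\end{theorem}

\begin{proof}
Assume $B\neq A$, and write $f=f_\alpha$ and $d=f(B,A)>0$. Fix an injection $g:A\to[n]$. For a graph $H\supseteq A$, a \emph{copy} of $H$ is an injection $H\to[n]$ that extends $g$ and maps every edge not inside $A$ to an edge. Let $N_H$ be the number of copies, and let $m(H)=\max_{A\subseteq S\subseteq H}f(H,S)$.

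To estimate $\E N_H^\ell$, choose $\ell$ copies one after another. A copy that meets $g(A)$ and the earlier copies in the image of $S$ contributes a factor $O(n^{f(H,S)})$. Thus $\E N_H^\ell=O(n^{\ell m(H)})$ for every fixed $\ell$. By Markov's inequality with large $\ell$, for every $\eta>0$ a.a.s.\ $N_H\leq n^{m(H)+\eta}$ for all $g$.

Next, $\mu=\E N_B=\Theta(n^d)$. The expected number $\bar\Delta$ of ordered pairs of copies of $B$, possibly equal, that share an edge not inside $g(A)$ is $O(n^{2d-c})$, where $c=\min_{A\subsetneq S\subseteq B}f(S,A)>0$. Janson's inequality~\cite[Theorem 2.14]{jlr} gives $\p(N_B\leq\mu/2)\leq\exp(-\mu^2/(8\bar\Delta))=\exp(-\Omega(n^c))$. (If all edges of $B$ are inside $A$, then simply $N_B=\mu$.) So a.a.s.\ $N_B>\mu/2$ for all $g$.

Now let $g$ be an isomorphism onto an $(\alpha,t)$-closed set. It suffices to show that each unsuitable copy of $B$ extends to a copy of some $H$ with $|H|\leq|B|+t$ and $m(H)<d$, for then only $o(n^d)$ copies are unsuitable. If the copy is not induced, let $H$ be $B$ with one extra edge. Then $f(H,A)=d-\alpha$, and $f(H,S)\leq f(B,S)<d$ for $S\neq A$.

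If the copy is induced but not closed, identify it with $B$. Take an inclusion-minimal set $X$ disjoint from $B$ with $|X|\leq t$ and $f(B\cup X,B)<0$, and let $H=B\cup X$. Since $A$ is closed, some edge joins $X$ to $B\setminus A$. For $A\subseteq S\subseteq H$,
$$
f(H,S)=f(H,B\cup S)+f(B\cup S,S)\leq f(H,B\cup S)+f(B,B\cap S).
$$
The first term on the right is at most 0, with equality only if $X\subseteq S$. The second is at most $d$, with equality only if $B\cap S=A$. So $f(H,S)<d$ unless $S=A\cup X$, and in that case the edge from $X$ to $B\setminus A$ gives $f(H,S)\leq d-\alpha$.
\end{proof}

\section{Models and closed sets}
\label{constructions}

From now on all exponents lie in $(1/2,1)$. To avoid keeping track of probabilities, we pass to infinite graphs.

\begin{defin}
A graph $\Gamma$ is an \emph{$\alpha$-model} if the following hold.
\begin{itemize}
\item[(M1)] $f_\alpha(A)\geq0$ for every finite $A\subseteq\Gamma$.
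\item[(M2)] If $t\geq0$ and $B$ is $\alpha$-safe over $A$, then every isomorphism from $A$ onto an $(\alpha,t)$-closed set in $\Gamma$ extends to an isomorphism from $B$ onto an $(\alpha,t)$-closed set in $\Gamma$.
\end{itemize}
\end{defin}

Inside an $\alpha$-model we say \emph{$t$-closed} for $(\alpha,t)$-closed. Every finite set is 0-closed. By (M1), the empty set is $t$-closed for all $t$. Since $1/2<\alpha<1$,
\begin{center}
\emph{$A$ is $1$-closed if and only if no vertex outside $A$ has two neighbours in $A$.}
\end{center}
Throughout, $\Gamma$ denotes an $\alpha$-model and $\Gamma'$ an $\alpha'$-model.

\begin{claim}
\label{compactness}
If $\alpha$ is in the spectrum of $\psi$, then some $\alpha$-model satisfies $\psi$ and some $\alpha$-model satisfies $\neg\psi$.
\end{claim}

\begin{proof}
Conditions (M1) and (M2) form a set of FO sentences: one for each value of $|A|$ in (M1), and one for each triple $A,B,t$ in (M2). Each of them holds a.a.s.\ in $G(n,n^{-\alpha})$, by the first moment method and by Theorem~\ref{generic}, respectively. The probability of $\psi$ does not tend to 0, so any finitely many of these sentences are consistent with $\psi$. The same is true of $\neg\psi$. Apply the compactness theorem.
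\end{proof}

\begin{claim}
\label{closure}
For every $t$, every finite set in $\Gamma$ lies in a finite $t$-closed set.
\end{claim}

\begin{proof}
While the set is not $t$-closed, add at most $t$ vertices so that $f_\alpha$ decreases. The negative numbers $v-\alpha e$ with integers $0\leq v\leq t$ and $e\geq0$ are bounded away from zero. By (M1), the process stops.
\end{proof}

\begin{claim}
\label{last_round}
Let $\varphi$ be an isomorphism between $1$-closed sets $W\subseteq\Gamma$ and $W'\subseteq\Gamma'$. Then $\bar a\equiv_1\varphi(\bar a)$ for every tuple $\bar a$ from $W$.
\end{claim}

\begin{proof}
By symmetry, let Spoiler pick $w\in\Gamma$. If $w\in W$, Duplicator answers $\varphi(w)$. Otherwise $w$ has at most one neighbour in $W$. Then $W\cup\{w\}$ is $\alpha'$-safe over $W$, and (M2) in $\Gamma'$ extends $\varphi$ to $w$.
\end{proof}

\section{Three main lemmas}
\label{lemmas}

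Fix $\gamma\in(1/2,1)$. Let $N$ be the number of 1-types of triples, and put
$$
r=N+1,\qquad j=\left\lfloor\frac{r}{2\gamma-1}\right\rfloor+1,\qquad t=r+j.
$$
Let $F$ be the set of fractions $v/e\in[\gamma,1)$ with positive integers $v\leq t$ and $e$. This set is finite, so $[\gamma,1)\setminus F$ has finitely many connected components. In Lemmas~\ref{lemma1} and~\ref{lemma2}, the exponents $\alpha$ and $\alpha'$ lie in the same component $I$, in either order.

The first lemma lets Duplicator copy any $r$ vertices from one model to the other.

\begin{lemma}
\label{lemma1}
Let $\varphi$ be an isomorphism from a $t$-closed set $A\subseteq\Gamma$ onto an $s$-closed set $A'\subseteq\Gamma'$, where $s\geq1$. Let $R\subseteq\Gamma$ have at most $r$ vertices. Then $\varphi$ extends to an isomorphism from a $1$-closed set $W\supseteq A\cup R$ onto an $s$-closed set $W'\subseteq\Gamma'$.
\end{lemma}

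\begin{proof}
Start with $W_0=A\cup R$. As long as some vertex outside $W_i$ has two neighbours in $W_i$, add it to obtain $W_{i+1}$. Then
$$
|W_i\setminus A|\leq r+i,\qquad f_\alpha(W_i,A)\leq r-i(2\gamma-1).
$$
For $i=j$ this would contradict the $t$-closedness of $A$. So the process stops at a 1-closed set $W$ with $|W\setminus A|\leq t$.

Let $A\subsetneq S\subseteq W$, and put $v=|S\setminus A|$ and $e=e(S)-e(A)$. Since $1\leq v\leq t$, the function $\beta\mapsto v-\beta e$ has no zero in $I$. It is non-negative at $\alpha$ because $A$ is $t$-closed, so it is positive at $\alpha'$. Thus $W$ is $\alpha'$-safe over $A$, and (M2) in $\Gamma'$ gives $W'$.
\end{proof}

The second lemma covers the last three rounds of the game.

\begin{lemma}
\label{lemma2}
Let $\varphi$ be an isomorphism between $t$-closed sets $Z\subseteq\Gamma$ and $Z'\subseteq\Gamma'$. Then $x\equiv_3\varphi(x)$ for every $x\in Z$.
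\end{lemma}

\begin{proof}
By symmetry, let Spoiler pick $y\in\Gamma$. For each 1-type realised in $\Gamma$ by a triple of the form $(x,y,z)$, choose one such $z$. Let $R$ consist of $y$ and the chosen vertices, so that $|R|\leq r$. By Lemma~\ref{lemma1} with $s=t$, extend $\varphi$ to an isomorphism from a 1-closed set $W\supseteq Z\cup R$ onto a $t$-closed set $W'$. Put $x'=\varphi(x)$ and $y'=\varphi(y)$. We show that $(x,y)\equiv_2(x',y')$.

Suppose that Spoiler next picks $z\in\Gamma$. Some $z_0\in R$ satisfies $(x,y,z)\equiv_1(x,y,z_0)$, and $(x,y,z_0)\equiv_1(x',y',\varphi(z_0))$ by Claim~\ref{last_round}. Duplicator answers $\varphi(z_0)$.

Suppose that Spoiler picks $z'\in\Gamma'$. The set $W'$ is $t$-closed and $W$ is 1-closed, so Lemma~\ref{lemma1} applies with the two models interchanged and $s=1$. It extends $\varphi^{-1}$ to an isomorphism from a 1-closed set containing $W'\cup\{z'\}$ onto a 1-closed set in $\Gamma$. Duplicator answers with the image $z$ of $z'$, and $(x,y,z)\equiv_1(x',y',z')$ by Claim~\ref{last_round}.
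\end{proof}

The third lemma deals with the first round. It does not involve the constants fixed above.

\begin{defin}
An interval $J\subseteq(1/2,1)$ is \emph{good} if for all $\alpha,\alpha'\in J$ there is $q$ with the following property: every isomorphism between a $q$-closed set in an $\alpha$-model and a $q$-closed set in an $\alpha'$-model preserves the 3-types of vertices.
\end{defin}

\begin{lemma}
\label{lemma3}
A good interval contains finitely many points of the $4$-spectrum.
\end{lemma}

\begin{proof}
There are finitely many 3-types $\tau$, so it suffices to show that a good interval contains at most one point of the spectrum of each $\psi_\tau$. Suppose that it contains two such points $\alpha'<\alpha$, and take $q$ from the definition. By Claim~\ref{compactness}, there are an $\alpha$-model $\Gamma$ with a vertex $x$ of type $\tau$ and an $\alpha'$-model $\Gamma'$ with no such vertex.

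By Claim~\ref{closure}, $x$ lies in a finite $q$-closed set $Z$. Every non-empty $S\subseteq Z$ has $f_\alpha(S)\geq0$ by (M1), and hence $f_{\alpha'}(S)>0$. So $Z$ is $\alpha'$-safe over the empty set, which is $q$-closed in $\Gamma'$. By (M2), $Z$ is isomorphic to a $q$-closed set in $\Gamma'$. The image of $x$ has type $\tau$, a contradiction.
\end{proof}

\section{Proof of the main theorem}
\label{proof}

The interval $[\gamma,1)$ is the union of the finite set $F$ and finitely many components of $[\gamma,1)\setminus F$. Each component is good by Lemma~\ref{lemma2}, with $q=t$. By Lemma~\ref{lemma3}, each component contains finitely many points of the 4-spectrum. This proves Theorem~\ref{main_theorem}, and with it Theorem~\ref{three_fifths}.\qed

\section{The point $1/2$}
\label{sc:half}

As $\gamma\to1/2$, the number of steps in the proof of Lemma~\ref{lemma1} is no longer bounded. To prove Theorem~\ref{half} we therefore describe the 2-type of a pair directly. In this section all exponents lie in $(1/2,3/5)$.

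Let $x\neq y$ be vertices of $\Gamma$. Let $D$ consist of $x$, $y$ and their common neighbours. Let $Q$ be the set of vertices outside $D$ with at least two neighbours in $D$. For $z\notin D$, let $\lambda(z)$ be the set of those $u\in\{x,y\}$ that have a common neighbour with $z$ outside $D$.

List $x,y$, then the rest of $D$, then $Q$. Every vertex after the first two has two earlier neighbours, and so lowers $f_\alpha$ by at least $2\alpha-1$. By (M1),
\begin{equation}
\label{size}
|D\cup Q|\leq h(\alpha):=2+\frac{2}{2\alpha-1}.
\end{equation}

\begin{defin}
The \emph{skeleton} $B(x,y)$ is the following graph with marked vertices $x,y$. Take the vertices of $D\cup Q$ and those edges between them that have at least one end in $D$. Then, for each $z\in Q$ and $u\in\lambda(z)$, add an \emph{auxiliary} vertex adjacent to $z$ and $u$ only.
\end{defin}

An auxiliary vertex has exactly one neighbour in $D$. Hence computing $D$, $Q$ and $\lambda|_Q$ inside $B(x,y)$ gives the same result as in $\Gamma$. In particular, an isomorphism of skeletons (which is required to respect the marks) preserves these data. They can also be computed inside any 1-closed set containing $x$ and $y$, since such a set contains all the vertices involved.

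\begin{claim}
\label{skeleton_type}
If $x,y\in\Gamma$ and $x',y'\in\Gamma'$ have isomorphic skeletons, then $(x,y)\equiv_2(x',y')$.
\end{claim}

\begin{proof}
Let $\varphi$ be the isomorphism, and let $D'=\varphi(D)$. By symmetry, let Spoiler pick $z\in\Gamma$. If $z\in D\cup Q$, Duplicator answers $z'=\varphi(z)$.

Otherwise $z$ has at most one neighbour in $D$. Take a 1-closed set $A'\supseteq D'$. Add to it a new vertex $z'$, joined to the image of that neighbour if there is one. For each $u\in\lambda(z)$, add a new vertex joined to $z'$ and $\varphi(u)$. Any one, two or three of the new vertices bring at most 1, 3 or 5 edges, respectively. Since $\alpha'<3/5$, the resulting graph is $\alpha'$-safe over $A'$. By (M2) we may regard it as a 1-closed set in $\Gamma'$. Duplicator answers $z'$.

In both cases $\varphi$ extends from $D$ to an isomorphism $D\cup\{z\}\to D'\cup\{z'\}$. Moreover, $\lambda(z')=\varphi(\lambda(z))$ if $z\notin D$. This situation is symmetric, so let Spoiler pick his last vertex $w$ in $\Gamma$.

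If $w\in D\cup\{z\}$, Duplicator takes its image. If $w\notin D\cup\{z\}$ has at most one neighbour in $\{x,y,z\}$, then (M2) for 0-closed sets provides an answer. In the remaining case $z\notin\{x,y\}$, and $w\notin D$ is adjacent to $z$ and to exactly one $u\in\{x,y\}$. If $z\in D$, then $w\in Q$, and Duplicator answers $\varphi(w)$. If $z\notin D$, then $u\in\lambda(z)$, and she answers with a common neighbour of $z'$ and $\varphi(u)$ outside $D'$.
\end{proof}

\begin{claim}
\label{skeleton_safe}
Let $Z\subseteq\Gamma$ be $q$-closed with $q\geq h(\alpha)$, and let $x\in Z$ and $y\notin Z$. Then $B(x,y)$ is $\frac12$-safe over $\{x\}$.
\end{claim}

\begin{proof}
Suppose not. Counting edges in $B(x,y)$, take an inclusion-minimal set $X\supsetneq\{x\}$ with $f_{1/2}(X,\{x\})\leq0$. Clearly $|X|\geq3$. By minimality, every vertex of $X\setminus\{x\}$ has at least three neighbours in $X$. Thus $X$ has no auxiliary vertices, and $X\subseteq D\cup Q$.

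Let $Y=X\cap Z$, and suppose that $Y\neq X$. By minimality $f_{1/2}(Y,\{x\})\geq0$, so $f_{1/2}(X,Y)\leq0$. That is, at least $2|X\setminus Y|$ edges of $X$ meet $X\setminus Y$. They are edges of $\Gamma$, so $f_\alpha(Z\cup X,Z)<0$ in $\Gamma$. By~\eqref{size}, this contradicts the $q$-closedness of $Z$. Hence $X\subseteq Z$.

The vertex $y$ lies outside $Z$ and has at most one neighbour in $Z$, so $|X\cap D|\leq2$. A vertex of $X\cap Q$ would have all its neighbours in $X$ inside $X\cap D$, which is too few. So $X\subseteq D$ and $|X|\leq2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{half}]
Consider all pairs $(x,y)$, in all models with exponent in $(1/2,3/5)$, whose skeleton is $\frac12$-safe over $\{x\}$. They realise finitely many 2-types. Choose one pair of each of these types, and let $B_1,\ldots,B_m$ be their skeletons. Safety is given by finitely many strict inequalities. So there is $\gamma\in(1/2,3/5)$ such that every $B_i$ is $\beta$-safe over its first marked vertex for all $\beta\in(1/2,\gamma)$. By Lemma~\ref{lemma3}, it suffices to show that $(1/2,\gamma)$ is good.

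Let $\alpha,\alpha'\in(1/2,\gamma)$ and $q\geq\max\{h(\alpha),h(\alpha')\}$. Let $\varphi$ be an isomorphism between $q$-closed sets $Z\subseteq\Gamma$ and $Z'\subseteq\Gamma'$, and let $x\in Z$ and $x'=\varphi(x)$. By symmetry, let Spoiler pick $y\in\Gamma$. Repeating a vertex does not help him, so assume $y\neq x$. We need $y'$ with $(x,y)\equiv_2(x',y')$.

If $y\in Z$, take $y'=\varphi(y)$. The two skeletons can be computed inside $Z$ and $Z'$, so they are isomorphic, and Claim~\ref{skeleton_type} applies.

If $y\notin Z$, then by Claim~\ref{skeleton_safe} the pair $(x,y)$ has the same 2-type as one of the chosen pairs, say the one with skeleton $B_i$. Glue $B_i$ to $Z'$ by identifying its first marked vertex with $x'$, adding no other edges. The resulting graph is $\alpha'$-safe over $Z'$, so by (M2) we may regard it as a 1-closed set in $\Gamma'$. Let $y'$ be the second marked vertex. The skeleton of $(x',y')$ can be computed inside this set. The vertices of $Z'\setminus\{x'\}$ have no neighbours in $B_i\setminus\{x'\}$, so they do not affect it. Thus $B(x',y')$ is isomorphic to $B_i$, and $(x,y)\equiv_2(x',y')$ by Claim~\ref{skeleton_type}.
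\end{proof}

\section{Conclusion}

The proofs of Lemmas~\ref{lemma2} and~\ref{lemma3} remain valid when $x$ is replaced by an $m$-tuple and $N$ counts the 1-types of $(m+2)$-tuples. Hence every sentence $\exists x_1\ldots\exists x_m\,\theta$, where $\theta$ has depth at most 3, has finitely many points of its spectrum in $[\gamma,1)$ for each $\gamma>1/2$.

Zhukovskii's sentence of depth 5 has this form with $m=2$, and its spectrum accumulates at $1/2$ (see~\cite{smallk} and~\cite[Theorem 1]{matushkin}). This explains why the point $1/2$ needs its own argument: any proof of Theorem~\ref{half} has to use that only one vertex is chosen before the last three rounds.

The argument shows that the 4-spectrum is finite but does not list its points. An explicit description, asked for in~\cite{yz}, would require other ideas.

\end{document}
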